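\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\mathspan}{span}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Lorentz factorization and symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aubrun, La Piana and M\"uller-Hermes proved that every positive map from the
square-based cone to a symmetric cone is a sum of maps factoring through
Lorentz cones. Their argument runs through the classification of symmetric
cones. We give a short proof with no case distinctions, based on a one-line
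identity in Jordan algebras. By a separate elementary argument we also prove
the converse, which they left open: only symmetric cones have this property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\CC_1\subseteq V_1$ and $\CC_2\subseteq V_2$ be proper (closed, convex,
pointed and generating) cones in finite-dimensional real vector spaces. A
linear map $V_1\to V_2$ is \emph{positive} if it sends $\CC_1$ into $\CC_2$.
Such maps form a proper cone $\Pos(\CC_1,\CC_2)$. A cone is \emph{Lorentzian}
if it is linearly isomorphic to
\[ \{(t,w)\in\R\times W : t\geq |w|\} \]
for some Euclidean space $W$. Following Aubrun, La Piana and
M\"uller-Hermes~\cite{ALM}, the pair $(\CC_1,\CC_2)$ has the \emph{Lorentz
factorization property} (LFP) if each positive map is a finite sum
$\sum_k\beta_k\alpha_k$, where $\alpha_k\in\Pos(\CC_1,\LL^k)$,
$\beta_k\in\Pos(\LL^k,\CC_2)$ and the cones $\LL^k$ are Lorentzian. The
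property is a conic counterpart of factorization through Hilbert space, and it
has consequences for entanglement-annihilating maps, see \cite[Section~5]{ALM}.

The LFP holds trivially when one of the two cones is a direct sum of Lorentzian
cones. It is shown in \cite{ALM} that there are no further examples when the two
cones are equal or both polyhedral, and we do not revisit these two statements.
Our subject is the nontrivial examples discovered there. They pair the
\emph{square-based cone}
\[ \CC_\square=\{(x,y,z)\in\R^3 : |y|+|z|\leq x\} \]
with a \emph{symmetric} cone. This is a proper cone which is selfdual for some
inner product and homogeneous, meaning that any interior point can be moved to
any other by a linear automorphism of the cone.

\subsection*{Main results}

Our purpose is to give a simple proof of the central theorem of \cite{ALM}.

\begin{thm}[{\cite[Theorem 3]{ALM}}]\label{thm:main}
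For every symmetric cone $\CC$, the pair $(\CC_\square,\CC)$ has the LFP.
\end{thm}

The original proof starts from the classification of symmetric cones. For
complex matrices it invokes Jen\v{c}ov\'a's description of the extremal
positive maps \cite[Example 11]{Jencova}. Real and quaternionic matrices are
reduced to this case by retracts. The octonionic cone needs its own argument,
which combines an extremality criterion with the facial structure described in
\cite{LNT}.

The proof in Section~\ref{sec:main} needs none of these ingredients. We view
$\CC$ as the cone of squares of a Jordan algebra with unit $e$, and bring an
extremal positive map to the form $T(x,y,z)=xe+ya+zb$ with $a^2=b^2=e$. The main
observation is that $T$ stays positive when it is multiplied by
$e\pm a\circ b$. Extremality then makes $a\circ b$ a multiple of $e$, and the
Lorentzian cone can be read off.

For matrices, the underlying ideas are classical. The extreme self-adjoint
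contractions are the symmetries \cite{Kadison}, and the anticommutator of two
symmetries commutes with both of them. The latter is a standard route to
C.~Jordan's reduction of two projections to blocks of size at most two (see
\cite{Halmos} for this reduction). Identity \eqref{eq:key} below replaces the
commutation argument and does not require associativity.

As a complement, we prove the converse. It plays no role in the proof of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:converse}
Every proper cone $\CC$ for which $(\CC_\square,\CC)$ has the LFP is symmetric.
\end{thm}

This was proved in \cite[Theorems 4 and 5]{ALM} for strictly convex cones and
for cones of dimension at most $5$, and left open in general.

\section{Preliminaries}

\subsection{Extremal elements and the square-based cone}

A proper cone $\CC\subseteq V$ induces an order: $x\leq y$ means $y-x\in\CC$. A
nonzero $x\in\CC$ is \emph{extremal} if $0\leq y\leq x$ implies $y\in\R_+x$.
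Each element of $\CC$ is a finite sum of extremal elements.

The cone $\CC_\square$ is generated by
\[ s_1=(1,1,0),\quad s_2=(1,-1,0),\quad s_3=(1,0,1),\quad s_4=(1,0,-1), \]
whose only linear relation, up to scaling, is $s_1+s_2=s_3+s_4$. Any linear map
$\R^3\to V$ can be written as
\[ T_{u,a,b}(x,y,z)=xu+ya+zb , \]
and it is positive exactly when the four vectors $u\pm a$, $u\pm b$ lie in
$\CC$.

\subsection{Euclidean Jordan algebras}

A \emph{Euclidean Jordan algebra} is a Euclidean space $V$ with a commutative
bilinear product $\circ$ and a unit $e$, such that
$x^2\circ(x\circ y)=x\circ(x^2\circ y)$ and
$\langle x\circ y,z\rangle=\langle y,x\circ z\rangle$. We use four textbook
facts, none of which depends on the classification.

\begin{enumerate}
\item[(J1)] The set $\CC$ of squares in $V$ is a symmetric cone, selfdual for
the given inner product. Every symmetric cone arises in this way
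(Koecher--Vinberg) \cite[Theorems III.2.1 and III.3.1]{FK}.
\item[(J2)] Each $x\in V$ has a spectral decomposition $x=\sum_i\lambda_ic_i$,
where $\lambda_i\in\R$ and the $c_i$ are nonzero idempotents with
$\sum_ic_i=e$ and $c_i\circ c_j=0$ for $i\neq j$. The element $x$ is in $\CC$
(resp.\ $\inter\CC$) if and only if all $\lambda_i$ are nonnegative (resp.\
positive) \cite[Theorem III.1.1 and \S III.2]{FK}.
\item[(J3)] For $x\in V$, the linear map
$U_xw=2x\circ(x\circ w)-x^2\circ w$ sends $\CC$ into $\CC$
(\cite[Proposition III.2.2]{FK} and continuity in $x$). For matrices,
$U_xw=xwx$.
\item[(J4)] If $p$ is an idempotent, then $V_p=\{x : p\circ x=x\}$ is a
subalgebra, hence a Euclidean Jordan algebra with unit $p$
\cite[Proposition IV.1.1]{FK}.
\end{enumerate}

\section{When \texorpdfstring{$\CC$}{C} is symmetric: Proof of Theorem
\ref{thm:main}}\label{sec:main}

By (J1), $\CC$ is the cone of squares of a Euclidean Jordan algebra $V$. It is
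enough to factor an extremal element $T=T_{u,a,b}$ of $\Pos(\CC_\square,\CC)$.

\smallskip
\noindent\emph{Step 1: we may assume $u=e$.}
Let $p$ be the sum of the spectral idempotents of $u$ with nonzero eigenvalue,
and let $x$ be one of $u\pm a$, $u\pm b$. Since
$\langle x\circ w,w\rangle=\langle x,w^2\rangle\geq0$, multiplication by $x$ is
a positive semidefinite operator. Its quadratic form vanishes at the idempotent
$e-p$, because $0\leq x\leq 2u$ and $\langle u,e-p\rangle=0$. Hence
$x\circ(e-p)=0$, and $T$ takes its values in $V_p$. The cone of squares of
$V_p$ equals $\CC\cap V_p$ by selfduality, and has $u$ in its interior by (J2).
We replace $V$ by $V_p$ and compose $T$ with an automorphism of the cone that
sends $u$ to the unit. The resulting map is still extremal.

\smallskip
\noindent\emph{Step 2: $a^2=b^2=e$.}
Write $a=\sum_i\lambda_ic_i$ as in (J2). From $e\pm a\in\CC$ we get
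$|\lambda_i|\leq1$. If $|\lambda_i|<1$ for some $i$, then for small $\e>0$ the
maps $T_{e,a\pm\e c_i,b}$ are positive and have average $T$, contradicting
extremality. Thus $a^2=e$, and likewise $b^2=e$.

\smallskip
\noindent\emph{Step 3: $a\circ b\in\R e$.}
Let $x=e+\sigma a$ with $\sigma\in\{-1,1\}$. Then $U_xe=x^2=2x$ and
$U_xb=2x\circ(x\circ b-b)=2\sigma\,x\circ(a\circ b)$. By (J3),
\begin{equation}\label{eq:key}
(e\pm a\circ b)\circ x=\tfrac12\,U_x(e\pm\sigma b)\in\CC .
\end{equation}
Exchanging $a$ and $b$ shows that the left-hand side also lies in $\CC$ for
$x=e+\sigma b$. So both maps $v\mapsto(e\pm a\circ b)\circ T(v)$ are positive.
Their sum is $2T$, so they are multiples of $T$. Evaluating at $v=(1,0,0)$
gives $a\circ b\in\R e$.

\smallskip
\noindent\emph{Step 4: the factorization.}
By Steps 2 and 3, the square of any $w\in W:=\mathspan\{a,b\}$ is a multiple
of $e$. Taking the inner product with $e$ gives $w^2=|w|^2e$, where $|\cdot|$
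is the Euclidean norm defined by $|w|^2=\langle w,w\rangle/\langle e,e\rangle$.
Put
\begin{gather*}
\LL=\{(t,w)\in\R\times W : t\geq|w|\},\\
\alpha(x,y,z)=(x,ya+zb),\qquad \beta(t,w)=te+w .
\end{gather*}
Then $T=\beta\alpha$. We have $\alpha\in\Pos(\CC_\square,\LL)$ because
$|a|=|b|=1$, and $\beta\in\Pos(\LL,\CC)$ because each eigenvalue of $w$ is
$\pm|w|$. This proves Theorem~\ref{thm:main}. \qed

\section{The converse}

Throughout this section, $\CC\subseteq V$ is a proper cone such that
$(\CC_\square,\CC)$ has the LFP. No Jordan algebras are used.

A \emph{face} is a convex subcone $F\subseteq\CC$ such that
$0\leq y\leq x\in F$ implies $y\in F$. It satisfies $F=\CC\cap\mathspan F$, and
we write $\partial F$ for its relative boundary. For $x\in\CC$, the set
$\face(x)=\{y\in\CC : y\leq tx\text{ for some }t>0\}$ is the unique face
having $x$ in its relative interior.

\subsection{The faces of \texorpdfstring{$\CC$}{C}}

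The first lemma strengthens the arguments about faces in
\cite[Section 3.1]{ALM}. For positive semidefinite matrices, the element $u_F$
below is the shorted operator of Krein and Anderson, see \cite{Anderson}.

\begin{lem}\label{lem:short}
Let $F$ be a face of $\CC$.
\begin{enumerate}
\item[(i)] If $x,y\in\mathspan F$ and $u\in V$ satisfy $x,y\leq u$, then some
$c\in\mathspan F$ satisfies $x,y\leq c\leq u$.
\item[(ii)] For $u\in\CC$, the set $\{x\in\mathspan F : x\leq u\}$ has a
greatest element $u_F\in F$. If $F\subseteq\face(u)$, then $u_F\in\relint F$.
\item[(iii)] Let $G$ be a face with $F\cap G=\{0\}$. If $a\in\mathspan F$ and
$b\in\mathspan G$ satisfy $a+b\geq0$, then $a\geq0$ and $b\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After translating by an element of $F$, we have $x,y\in F$. The map sending
$s_1,s_2,s_3,s_4$ to $x,u-x,y,u-y$ is positive, so it is a sum
$\sum_k\beta_k\alpha_k$ of maps factoring through Lorentzian cones $\LL^k$. Set
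$x_k=\alpha_k(s_1)$, $y_k=\alpha_k(s_3)$ and $u_k=\alpha_k(s_1+s_2)$. If $x_k$
and $y_k$ are linearly dependent, let $c_k$ be the larger of the two. Otherwise
$x_k+y_k\in\inter\LL^k$, and we let $c_k=u_k$. In the order of $\LL^k$ we then
have $x_k,y_k\leq c_k\leq u_k$, and $c_k\leq t(x_k+y_k)$ for large $t$. Hence
$c=\sum_k\beta_k(c_k)$ satisfies $x,y\leq c\leq u$ and $c\leq t(x+y)$. The last
inequality gives $c\in F$.

(ii) Let $u_F$ be a maximal element of the compact set $\{x\in F : x\leq u\}$.
If $x\in\mathspan F$ and $x\leq u$, then (i) applied to $x$ and $u_F$ can only
produce $c=u_F$, so $x\leq u_F$. If $F\subseteq\face(u)$, each element of $F$
has a positive multiple below $u$, hence below $u_F$. Thus $\face(u_F)=F$.

(iii) Choose $b'\in G$ with $b'\geq b$. By (i), there is $c\in\mathspan F$ with
$0,-a\leq c\leq b'$. Then $c\in F\cap G=\{0\}$, so $a\geq0$. By symmetry,
$b\geq0$.
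\end{proof}

A \emph{frame} is a family $x_1,\dots,x_r$ of extremal elements such that
$\sum_it_ix_i\geq0$ only when all $t_i\geq0$. Frames provide a substitute for
simultaneous diagonalization.

\begin{lem}\label{lem:frame}
Let $H$ be a face, $u\in\relint H$ and $a\in\mathspan H$. There is a frame
$(x_i)$ with $u=\sum_ix_i$ whose span contains $a$.
\end{lem}

\begin{proof}
We use induction on $\dim H$, the case $\dim H\leq1$ being trivial. It suffices
to treat $a\notin\R u$. Subtracting a multiple of $u$, we arrange that
$a\in\partial H\setminus\{0\}$. Let $F=\face(a)$ and $G=\face(u-u_F)$. If
$z\in F\cap G$, then $u_F+\e z\leq u$ for small $\e>0$, so $z=0$. In particular
$a\notin G$, and both $F$ and $G$ are strictly contained in $H$. Apply the
induction hypothesis to $(F,u_F,a)$ and to $(G,u-u_F,0)$. The union of the two
frames is a frame by Lemma~\ref{lem:short}(iii).
\end{proof}

The next statement is from \cite[Section 4.2]{ALM}. We include a proof, whose
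second paragraph is the ellipse argument of \cite[Section 4.1]{ALM}.

\begin{lem}\label{lem:ball}
If $x$ and $y$ are extremal, then $F=\face(x+y)$ is Lorentzian.
\end{lem}

\begin{proof}
We may assume $\dim F\geq3$. Let $H\subsetneq F$ be a nonzero face. Suppose
first that $x\in H$. Then $y\notin H$. For $h\in H$ and large $t$ we have
$(tx-h)+ty\geq0$, so $h\leq tx$ by Lemma~\ref{lem:short}(iii). Thus $H=\R_+x$.
Suppose next that $x\notin H$, and pick an extremal $z\in H$. The first case
shows that $\face(z+x)=F$. Applied to $(z,x)$ in place of $(x,y)$, it then gives
$H=\R_+z$. So all nonzero points of $\partial F$ are extremal.

Fix $w\in\relint F$ and a $3$-dimensional subspace $E\subseteq\mathspan F$
containing $w$. A base $D$ of $F\cap E$ is a strictly convex planar body. Take
four distinct points of $\partial D$. The diagonals of their quadrilateral
meet, so after relabeling they have positive multiples $x_1,\dots,x_4$ with
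$x_1+x_2=x_3+x_4$. Consider the positive linear isomorphism $T:\R^3\to E$ with
$T(s_i)=x_i$. Each summand in a Lorentz factorization of $T$ sends $s_i$ to a
multiple $t_ix_i$, and the relation $t_1x_1+t_2x_2=t_3x_3+t_4x_4$ forces the
$t_i$ to be equal. Hence $T=\beta\alpha$ factors through a single Lorentzian
cone $\LL$. The map $\alpha$ is injective and its range meets $\inter\LL$, so
$T(\alpha^{-1}(\LL))$ is a $3$-dimensional Lorentzian cone. It lies in $F\cap E$
and contains the $x_i$. Therefore any four points of $\partial D$ lie on an
ellipse contained in $D$. Keep three of the points fixed and vary the fourth.
All the resulting ellipses are tangent to the same supporting lines of $D$ at
the three fixed points, so they coincide. Thus $\partial D$ is an ellipse.

For $a\in\mathspan F$, let $m(a)=\max\{t : tw\leq a\}$ and
$M(a)=\min\{t : a\leq tw\}$. Each $E$ as above has coordinates
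$(s,\xi)\in\R\times\R^2$ in which $w=(1,0)$ and $F\cap E=\{s\geq|\xi|\}$. In
these coordinates, $\ell:=(M+m)/2$ equals $s$ and $N:=(M-m)/2$ equals $|\xi|$.
Any two vectors lie in such a subspace $E$. So $\ell$ is linear, and $N$ is a
norm on $\ker\ell$ which obeys the parallelogram law and is therefore Euclidean.
Since $F=\{sw+\xi : \xi\in\ker\ell,\ s\geq N(\xi)\}$, we are done.
\end{proof}

\subsection{Extending linear forms}

Let $f$ be a real function on the extremal elements of $\CC$. We call $f$
\emph{linear on a face} $H$ if some linear form on $\mathspan H$ agrees with
$f$ at all extremal elements of $H$.

\begin{lem}\label{lem:extension}
If $f$ is linear on $\face(x+y)$ for all extremal $x,y$, then $f$ is linear
on~$\CC$.
\end{lem}

\begin{proof}
If $z$ belongs to a face on which $f$ is linear, then $\sum_if(z_i)$ is the same
for all decompositions $z=\sum_iz_i$ into extremal elements. We denote this
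value by $f(z)$. We show by induction on the dimension that $f$ is linear on
every nonzero face $H$.

Let $v\in\relint H$. Each extremal ray of $H$ contains a point $x\neq0$ with
$v-x\in\partial H$. Given two such points $x,y$, Lemma~\ref{lem:short}(i)
provides $c\in\face(x+y)$ with $x,y\leq c\leq v$. Now $f$ is linear on
$\face(v-x)$ by induction and on $\face(x+y)$ by hypothesis, so
\[ f(x)+f(v-x)=f(x)+f(c-x)+f(v-c)=f(c)+f(v-c). \]
The same holds for $y$. Thus $g(v):=f(x)+f(v-x)$ does not depend on the ray
chosen. For an extremal $z\in H$, choosing the ray of $z$ gives
$g(v+z)=g(v)+f(z)$. Consequently, a relation $\sum_ix_i=\sum_jy_j$ between
extremal elements of $H$ implies
\[ \sum_if(x_i)=g\Big(v+\sum_ix_i\Big)-g(v)=\sum_jf(y_j). \]
Being positively homogeneous, $f$ therefore respects all linear relations
between extremal elements of $H$, so it is linear on $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

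We attach an inner product $B_u$ to each $u\in\inter\CC$. The idea of assembling
an inner product from ball-shaped faces goes back to Alfsen and
Shultz~\cite{AS}. For real matrices, the objects below are
$\varphi_u(x)=\operatorname{tr}(u^{-1}x)$ and
$B_u(x,y)=\operatorname{tr}(u^{-1}xu^{-1}y)$, and the definition of $B_u$ is
modeled on the Sherman--Morrison formula. Compare also Walsh's characterization
of symmetric cones by an order-reversing inversion~\cite{Walsh}.

We may assume $\dim V\geq2$. For $u\in\inter\CC$ and extremal $y$, set
\[ \varphi_u(y)=\min\{t>0 : y\leq tu\}. \]
By Lemma~\ref{lem:ball}, any two extremal elements lie in a Lorentzian face $F$
of dimension at least $2$. Let $[\cdot,\cdot]$ be a Lorentz bilinear form
defining $F$, so that $[z,z]=0$ on $\partial F$. For extremal $y\in F$ and
$t>0$, the conditions $y\leq tu$ and $y\leq tu_F$ are equivalent. At the least
such $t$ we have $tu_F-y\in\partial F$, which gives
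\begin{equation}\label{eq:phi}
\varphi_u(y)=\frac{2[u_F,y]}{[u_F,u_F]} .
\end{equation}
By Lemma~\ref{lem:extension}, $\varphi_u$ extends to a linear form on $V$. For
extremal $x,y$, define
\[ B_u(x,y)=\big(1+\varphi_u(x)\big)\big(\varphi_u(y)-\varphi_{u+x}(y)\big). \]
This expression is linear in $y$, and it is nonnegative since $u\leq u+x$. Take
$F\ni x,y$ as above. We have $(u+x)_F=u_F+x$ by the definition of $u_F$, so
\eqref{eq:phi} yields
\[ B_u(x,y)=\varphi_u(x)\varphi_u(y)-\frac{2[x,y]}{[u_F,u_F]}=B_u(y,x). \]
Hence $B_u$ respects linear relations in each variable. It therefore extends to
a symmetric bilinear form on $V$, nonnegative on $\CC\times\CC$. If $(x_i)$ is a
frame and $u=\sum_it_ix_i$ with $t_i>0$, then $\varphi_u(x_j)=1/t_j$. Applying
this to $u$ and to $u+x_i$, we find
\begin{equation}\label{eq:orth}
B_u(x_i,x_j)=t_i^{-2}\delta_{ij}.
\end{equation}

\smallskip
\noindent\emph{Selfduality.}
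Given $a\in V$, use Lemma~\ref{lem:frame} to write $u=\sum_ix_i$ and
$a=\sum_ia_ix_i$. By \eqref{eq:orth}, $B_u(a,a)=\sum_ia_i^2$ and
$B_u(a,x_i)=a_i$. So $B_u$ is positive definite, and $B_u(a,\cdot)$ is
nonnegative on $\CC$ only if $a\in\CC$. Thus $\CC$ is selfdual for every $B_u$.
The same formulas give
\begin{equation}\label{eq:l1l2}
B_u(a,a)\leq B_u(a,u)^2\qquad\text{for }a\in\CC .
\end{equation}

\smallskip
\noindent\emph{Homogeneity.}
Let $u,v\in\inter\CC$. Choose a frame with $u=\sum_ix_i$ and
$v=\sum_i\lambda_ix_i$. Then $\lambda_i>0$, since $v\geq\e u$ for some $\e>0$.
Put $w=\sum_i\lambda_i^{-1/2}x_i\in\inter\CC$, and define an invertible linear
map $A$ by $B_u(Aa,b)=B_w(a,b)$. As $\CC$ is selfdual for both inner products,
$A(\CC)=\CC$. By \eqref{eq:orth}, the vector $z=Ax_i\in\CC$ satisfies
$B_u(z,x_j)=\lambda_i\delta_{ij}$. So $B_u(z,z)\leq\lambda_i^2$ by
\eqref{eq:l1l2}, and
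\[ B_u(z-\lambda_ix_i,\,z-\lambda_ix_i)=B_u(z,z)-\lambda_i^2\leq0 . \]
Hence $Ax_i=\lambda_ix_i$ for all $i$, and $Au=v$. The cone $\CC$ is therefore
symmetric. \qed

\end{document}
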